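\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\rhobar}{{\overline{\rho}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Fermat equations of signature $(m,m,n)$ for almost all $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge 3$ be any integer. We prove that, for all $m$ in a set of natural density one, the equation
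$$x^m+y^m=dz^n$$
has no integer solution with $\gcd(x,y)=1$, $z\ne0$ and $n\ge2$. The same holds over the ring of integers of every totally real field, for every coefficient $d$ that does not divide $16$. For such $d$ we also find a set of primes $r$ of positive density for which $x^r+y^r=dz^n$ has no such solution when $n$ is large.

The proofs use the modular method, but no newform is computed. We choose a Frey curve whose Legendre parameter lies on the unit circle, and show that level lowering leads to a curve whose Legendre parameter is a root of unity.
\end{abstract}

\maketitle

\section{Introduction}

The generalized Fermat equation $Ax^l+By^m=Cz^n$ has only finitely many primitive solutions for each triple of exponents with $1/l+1/m+1/n<1$, by a theorem of Darmon and Granville \cite{DG}. Finiteness is conjectured to persist when the exponents vary. The main tool for infinite families of exponents is the modular method, which attaches a Frey curve to a solution and compares it with finitely many newforms. The hard part is usually to rule out these newforms.

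This paper concerns the equation
\begin{equation}\label{E:main}
x^m+y^m=dz^n,\qquad n\ge2 .
\end{equation}
Billerey, Chen, Dieulefait and Freitas \cite{BCDF} solved it for $(m,d)=(5,3)$ and all $n$, and for $(m,d)=(13,3)$ when $n$ is not a power of $7$. The missing exponent was treated in \cite{BCDDF}, and the case $(m,d)=(7,3)$ in \cite{BCDF2}. These proofs rest on computations of Hilbert newforms, which are feasible only for small $m$ and $d$.

For a general prime $m=r$, Frey curves were constructed by Freitas \cite{Recipes}. He recently showed \cite{Fr26} that for each $r\ge11$ there are infinitely many $d$ for which \eqref{E:main} has no non-trivial primitive solutions with $n$ a large prime. His coefficients are prime to $3r$, have no prime factor congruent to $1$ modulo $r$, and are divisible by all the primes in a finite set that depends on $r$. Freitas and Najman \cite{FN} treat a positive density of prime exponents when $2$ or $r$ divides $x+y$. Kara, Mocanu and \"Ozman \cite{KMO} treat general coefficients, assuming the weak Frey--Mazur and Eichler--Shimura conjectures. Over totally real fields, Mocanu \cite{Mo} and Jha and Sahoo \cite{JS} obtain results for large prime exponents under local conditions on the solution and hypotheses on class numbers or $S$-unit equations.

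\subsection{Diophantine results}

Let $F$ be a totally real number field and let $d\in\calO_F$ be non-zero. A solution $(a,b,c)\in\calO_F^3$ of \eqref{E:main} is \emph{primitive} if $a\calO_F+b\calO_F=\calO_F$, and \emph{non-trivial} if $c\ne0$. Over $\Z$, primitivity is the same as $\gcd(a,b,c)=1$ as soon as $2^m>|d|$.

Our first theorem gives the conclusion of \cite[Theorem~1]{BCDF}, over the whole range $n\ge2$, for every coefficient $d\ge3$ and almost every $m$.

\begin{theorem}\label{T:Z}
Let $d\ge3$ be an integer. For all $m$ in a set of positive integers of natural density $1$, and for all $n\ge2$, equation \eqref{E:main} has no non-trivial primitive solutions in $\Z$.
\end{theorem}

The hypothesis on $d$ is optimal, because $(1,0,1)$ and $(1,1,1)$ are solutions for $d=1$ and $d=2$ respectively. For odd $m$ the solution $(1,-1,0)$ is present for every $d$, so the theorem does not come from a congruence obstruction.

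The result extends to all totally real fields, with no hypothesis on class numbers or unit equations.

\begin{theorem}\label{T:F}
Let $F$ be a totally real field and suppose that $d\nmid16$ in $\calO_F$. For all $m$ in a set of positive integers of natural density $1$, and for all $n\ge2$, equation \eqref{E:main} has no non-trivial primitive solutions in $\calO_F$.
\end{theorem}

For prime values of $m$ we prove the following.

\begin{theorem}\label{T:prime}
Let $F$ be a totally real field and suppose that $d\nmid16$ in $\calO_F$. There is a set of primes $r$ of positive density such that $x^r+y^r=dz^n$ has no non-trivial primitive solutions in $\calO_F$ once $n$ is large in terms of $F$, $d$ and $r$.
\end{theorem}

Theorems~\ref{T:F} and~\ref{T:prime} follow from an explicit criterion. Call a prime $r\ge5$ \emph{adapted to $(F,d)$} if $r$ is unramified in $F$ and coprime to $d$, and $\Norm(\fq)$ has even order modulo $r$ for every prime $\fq$ of $F$ dividing $2d$.

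\begin{theorem}\label{T:criterion}
Suppose that $d\nmid16$ and that $r$ is adapted to $(F,d)$.
\begin{enumerate}[(i)]
\item For all large primes $p$, every non-trivial primitive solution $(a,b,c)$ of $x^r+y^r=dz^p$ satisfies $r\mid c$.
\item Let $s\ne r$ be an odd prime unramified in $F$. For $m=rs$ and all large $n$, equation \eqref{E:main} has no non-trivial primitive solutions.
\item Suppose that $F$ has a prime $\fl\nmid2rd$ such that
\begin{equation}\label{E:aux}
\begin{gathered}
\Norm(\fl)\text{ has even order modulo }r,\qquad (\Norm(\fl)-1)\mid (r-1),\\
r\text{ is not a square modulo }\fl .
\end{gathered}
\end{equation}
For $m=r$ and all large $n$, equation \eqref{E:main} has no non-trivial primitive solutions.
\end{enumerate}
\end{theorem}

For example, part (i) applies to $x^5+y^5=3z^p$ over every Galois field of odd degree unramified at $5$. Part (iii) applies to $x^{17}+y^{17}=3z^n$ over every totally real field of degree at most $7$ that is unramified at $17$ and has a prime of norm $5$.

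The $abc$ conjecture predicts that only finitely many $m$ are exceptional in Theorem~\ref{T:Z}. We do not prove this; see Remark~\ref{R:limit}. The sets of density one are ineffective, so our theorems do not recover the results of \cite{BCDF} for the individual values $m=5$ and $m=13$.

\section{Overview of the method}\label{S:overview}

Fix a prime $r$ dividing $m$, and suppose that \eqref{E:main} has solutions for infinitely many prime exponents $p$. Level lowering produces a single elliptic curve $E'$ that is congruent modulo $p$ to the Frey curve for infinitely many of them. Its Legendre parameter $\lambda'$ solves an $S$-unit equation. Up to this point we follow Kraus \cite{Kraus} and Freitas and Siksek \cite{FS}.

The new step is to avoid solving that equation. The $2$-torsion field of our Frey curve is the CM field $F(\zeta_r)$, and we show that $E'$ inherits this property up to isogeny. Then $\lambda'$ has absolute value $1$ at every infinite place. For adapted $r$ it is also a unit, so it is a root of unity by Kronecker's theorem. A comparison of inertia at a prime dividing $d$ gives the contradiction.

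\subsection{Results on Hilbert newforms}

Let $K$ be a totally real field. A \emph{newform} is a cuspidal Hilbert newform over $K$ of parallel weight $2$ and trivial character. We write $\rhobar_{E,p}$ and $\rhobar_{f,\fp}$ for the residual representations of an elliptic curve $E/K$ and of a newform $f$. The first four statements below are collected, with their original sources, in \cite[Section~2]{FS}.

\begin{itemize}
\item[(M1)] \emph{Modularity} \cite{FLHS}. Elliptic curves over $K$ are modular, apart from those with $j$-invariant in a finite set.
\item[(M2)] \emph{Irreducibility.} If $p$ is large in terms of $K$ and $E$ is semistable above $p$, then $\rhobar_{E,p}$ is irreducible. (This is stated for Galois $K$. In general one passes to the Galois closure.)
\item[(M3)] \emph{Level lowering.} Let $p\ge5$ be unramified in $K$, let $E$ be modular and let $\rhobar_{E,p}$ be irreducible. Write $\Delta_\fq$ for the minimal discriminant at $\fq$. Suppose that $E$ is semistable at $\fq$ and $p\mid v_\fq(\Delta_\fq)$ for all $\fq\mid p$. Then $\rhobar_{E,p}\cong\rhobar_{f,\fp}$ for a newform $f$ and a prime $\fp\mid p$. The level of $f$ is the conductor of $E$ with the multiplicative primes $\fq$ satisfying $p\mid v_\fq(\Delta_\fq)$ removed.
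\item[(M4)] \emph{Eichler--Shimura.} In (M3), suppose that $f$ has rational eigenvalues. Suppose also that $[K:\Q]$ is odd, or that there is a prime $\fq\nmid p$ with $v_\fq(j(E))<0$, $p\nmid v_\fq(j(E))$ and $p\nmid\Norm(\fq)^2-1$. Then some elliptic curve over $K$ has the same $L$-function as $f$ and conductor equal to the level of $f$.
\item[(M5)] \emph{Ramanujan bound} \cite{Bl}. We have $|a_\fl(f)|\le2\sqrt{\Norm(\fl)}$ for $\fl$ not dividing the level.
\end{itemize}

\subsection{From large prime exponents to all exponents}

The next proposition adapts the argument by which Filaseta \cite{Fi}, Granville \cite{Gr} and Heath-Brown \cite{HB} applied Faltings' theorem to Fermat's Last Theorem. Faltings' theorem handles only finitely many $n$ at a time, which is why the hypothesis on large primes is needed.

\begin{proposition}\label{P:all}
Suppose that $d\nmid2$, that $m$ has a prime factor $r\ge5$, and that \eqref{E:main} has no non-trivial primitive solutions when $n$ is a prime greater than $p_0$. Then:
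\begin{enumerate}[(i)]
\item it has none for all large integers $n$;
\item for all large $k$, the equation $x^{km}+y^{km}=dz^n$ has none for any $n\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma\subset\PP^1(F)$ be the set of ratios $a/b$ of non-trivial primitive solutions of \eqref{E:main}, with $n\ge2$ arbitrary. We first show that $\Sigma$ is finite. It suffices to treat one prime exponent $n=p\le p_0$.

Let $\zeta$ be a primitive $r$-th root of unity, $L=F(\zeta)$ and $t=(a/b)^{m/r}$. The $r$ numbers $a^{m/r}+\zeta^ib^{m/r}$ are pairwise coprime away from $r$, and their product is $dc^p$. Their valuations at primes not dividing $rd$ are therefore multiples of $p$, so they lie in finitely many classes of $L^*/L^{*p}$. Hence $t$ lifts to an $L$-point on one of finitely many curves
\[
\delta_iy_i^p=\frac{t+\zeta^i}{t+1}\qquad(1\le i\le r-1),\qquad \delta_i\in L^*.
\]
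Each is a geometrically connected cover of $\PP^1$ of degree $p^{r-1}$, with ramification index $p$ above $r$ points. Its genus $g$ satisfies $2g-2=p^{r-1}(r-2-r/p)>0$. By Faltings' theorem \cite{Fa}, $\Sigma$ is finite.

(i) The ratio $a/b$ determines $(a,b)$ up to a unit, so only finitely many ideals $c^n\calO_F$ occur. This bounds $n$ unless $c$ is a unit. Suppose that $c$ is a unit. Take a prime $p>p_0$ not dividing $m$, and integers $i,j$ with $n+im=jp$. Then $(c^ia,c^ib,c^j)$ is a non-trivial primitive solution with exponent $p$, contrary to the hypothesis.

(ii) A non-trivial primitive solution satisfies $(a/b)^k\in\Sigma$. For large $k$, Northcott's theorem forces $a/b$ to have height $0$, so $a/b\in\{0,\infty,1,-1\}$. By primitivity, $a^{km}+b^{km}$ is then zero or a divisor of $2$. This contradicts $c\ne0$ and $d\nmid2$.
\end{proof}

\section{Images of inertia}\label{S:inertia}

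Let $E$ be an elliptic curve over the maximal unramified extension $U$ of an $\ell$-adic field, with normalized valuation $v$. Let $p\ge5$ be a prime different from $\ell$, and let $e(E)=[U(E[p]):U]$ be the order of the image of inertia. We use two standard facts (see \cite{ST} and \cite[Section~5.6]{Se}; the first follows from the theory of the Tate curve).

\begin{itemize}
\item[(I1)] If $v(j(E))<0$, then $e(E)\mid2p$, and $p\mid e(E)$ exactly when $p\nmid v(j(E))$.
\item[(I2)] If $v(j(E))\ge0$, then $U(E[N])$ is the same field for all $N\ge3$ prime to $\ell$. Its Galois group embeds in the automorphism group of the reduced curve, so $e(E)\mid24$. For $\ell\ge5$ we have $e(E)=12/\gcd(12,v(\Delta(E)))$.
\end{itemize}

The rest of this section is needed only for $d\in\{4,8,16\}$ in Theorem~\ref{T:Z}. We take $U=\Q_2^{\mathrm{un}}$.

\begin{lemma}\label{L:orders}
Let $E$ be an elliptic curve over $U=\Q_2^{\mathrm{un}}$ with invariant $j\neq0$.
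\begin{enumerate}[(i)]
\item If $v(j)\le0$, then $e(E)\mid2p$.
\item If $v(j)>0$, then $3\mid e(E)$ if and only if $3\nmid v(j)$.
\item If $j=1728$, then $e(E)\in\{4,8\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (I1) and (I2), since a curve in characteristic $2$ with non-zero $j$-invariant has only the automorphisms $\pm1$.

The degree of $U(E[3])/U$ is divisible by $3$ exactly when $\Delta(E)$ is not a cube in $U$ \cite[Section~5.3]{Se}. Units of $U$ are cubes and $j=c_4^3/\Delta$. This gives (ii).

For (iii) it remains to exclude $e(E)\le2$. In that case a quadratic twist of $E$ has good reduction, and its minimal model has $v(c_4)=2$. But for an integral model, $c_4=b_2^2-24b_4$ is a unit if $a_1$ is a unit, and is divisible by $16$ otherwise.
\end{proof}

In one case the two images of inertia will have the same order. We then compare the fields that they cut out, as in version~2 of the argument in \cite[Section~3]{BCDF}.

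\begin{lemma}\label{L:fields}
Let $r\ge7$ be a prime other than $17$, let $\eta\in U$ be a primitive $r$-th root of unity, and put $\theta=\eta+\eta^{-1}$. Let $E_1$, $E_2$ be elliptic curves over $U$ with
\[
j(E_1)\equiv16\pmod{64},\qquad j(E_2)=256\,\frac{(\theta+1)^3}{\theta+2}.
\]
Then $U(E_1[p])\ne U(E_2[p])$.
\end{lemma}

\begin{proof}
We begin with an invariant of quartic fields. Consider an Eisenstein polynomial
\[
g(X)=X^4+2g_3X^3+2g_2X^2+2g_1X+2g_0
\]
over $U$ in which $g_1$ is a unit, and let $\epsilon$ be a root. We claim that the class of $g_1^4/g_0^3$ modulo $2$ depends only on the isomorphism class of $U(\epsilon)$. Since $g'(\epsilon)/2g_1$ is a principal unit, the quotient $\operatorname{disc}(\epsilon)/\Norm(\epsilon)^3$ equals $2g_1^4/g_0^3$ up to a principal unit. Any other uniformizer is $u_0+u_1\epsilon+u_2\epsilon^2+u_3\epsilon^3$, with $u_i\in\calO_U$, $2\mid u_0$ and $u_1$ a unit. Up to principal units, passing to it multiplies each conjugate of $\epsilon$, and each difference of two conjugates, by $u_1$. So both $\operatorname{disc}(\epsilon)$ and $\Norm(\epsilon)^3$ are multiplied by $u_1^{12}$. This proves the claim.

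By the usual parametrization of $X_0(3)$, the roots of
\[
G_j(Y)=(Y+27)(Y+3)^3-jY
\]
lie in the $3$-division field of any curve with invariant $j$. For $j=j(E_1)$ we have
\[
2^{-4}G_j(2X-1)=(X+13)(X+1)^3-\frac{j}{16}(2X-1)\equiv X^4+2X^2+2X+2\pmod4 .
\]
Thus $U(E_1[3])$ contains a quartic field with invariant $1$.

For $j=j(E_2)$, write $\eta=\xi^4$ with $\xi^r=1$. Put $t=\xi+\xi^{-1}$, $w=t+1$ and $\tau=w^3/t$; all three are units. From $\theta=t^4-4t^2+2$ we get $\theta+2\equiv t^4$ and $\theta+1\equiv w^4+2w^2$ modulo $4$. Hence
\[
J:=\frac{j}{256\tau^4}\equiv1+\frac2{w^2}\pmod 4 .
\]
Now
\[
\frac{G_j(4\tau(X+1)-3)}{256\tau^4}=(X+1)^4+\frac6\tau(X+1)^3-J\bigl(4\tau(X+1)-3\bigr).
\]
The coefficients of $X^3$ and $X^2$ are even. Modulo $4$, the coefficient of $X$ is $2t/w^3$ and the constant term is $2t/w^3+2/w^2\equiv2/w^3$. Thus $U(E_2[3])$ contains a quartic field with invariant $t^4/(t+1)^3$.

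Suppose that $U(E_1[p])=U(E_2[p])$. By (I2) the $3$-division fields coincide. Their Galois group is a subgroup of $\SL_2(\F_3)$. Its order is divisible by $4$, and by $3$ according to Lemma~\ref{L:orders}(ii), so it is the whole group. The subgroups of order $6$ in $\SL_2(\F_3)$ are conjugate, so the two quartic fields are isomorphic. Therefore $t^4\equiv(t+1)^3$, that is, $t^4+t^3+t^2+t+1\equiv0\pmod2$. It follows that $t^{16}\equiv t\pmod 2$, whence $\xi^{16}=\xi^{\pm1}$. So $r$ divides $15$ or $17$, a contradiction.
\end{proof}

\section{A multi-Frey approach to the equation $x^m+y^m=dz^n$}\label{S:Frey}

In this section $r$ is an odd prime unramified in $F$, and $\zeta$ is a primitive $r$-th root of unity. Put
\[
L=F(\zeta),\qquad K=F(\zeta+\zeta^{-1}),\qquad \pi=2-\zeta-\zeta^{-1}.
\]
Then $\Gal(L/F)=(\Z/r\Z)^*$, and the primes above $r$ are totally ramified in $L/F$. The field $L$ is CM with real subfield $K$, and a bar denotes complex conjugation. A root of unity in $L$ of order prime to $r$ generates an extension of $F$ unramified at $r$, so it lies in $F$. Hence the roots of unity in $L$ are the numbers $\pm\zeta^i$.

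\subsection{The modular method over $K$}

Let $(a,b,c)$ be a non-trivial primitive solution of
\begin{equation}\label{E:rrp}
x^r+y^r=dz^p,\qquad p\text{ prime}.
\end{equation}
Put $\gamma=(1-\zeta^{-1})(a+\zeta b)$, so that $\gamma-\bar\gamma=(\zeta-\zeta^{-1})(a+b)$. Our Frey curve is
\[
E\;:\;Y^2=X(X+\gamma)(X+\bar\gamma)=X(X^2+AX+B),
\]
where
\[
A=\pi(a-b),\qquad B=\pi(a+\zeta b)(a+\zeta^{-1}b),\qquad A^2-4B=(\zeta-\zeta^{-1})^2(a+b)^2 .
\]
It is defined over $K$. For $r=3$ it is a twist of the curve attached to $x^3+y^3=z^p$ in \cite{DG}. With $\lambda=\gamma/\bar\gamma$, we have
\begin{equation}\label{E:inv}
c_4=16(A^2-3B),\qquad \Delta=16B^2(A^2-4B),\qquad j=256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}.
\end{equation}

\begin{lemma}\label{L:reduction}
Let $\fq$ be a prime of $K$.
\begin{enumerate}[(i)]
\item If $\fq\nmid2r$, the model is minimal and semistable at $\fq$, and the reduction is multiplicative exactly when $\fq\mid(a+b)B$. If also $\fq\nmid d$, then $p\mid v_\fq(\Delta)$.
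\item If $\fq\nmid r$ and $\fq\mid a+b$, then $v_\fq(j)=8v_\fq(2)-2v_\fq(a+b)$.
\item If $r\ge5$, $\fq\mid r$ and $\fq\nmid a+b$, then for $p>r$ the image of inertia at $\fq$ under $\rhobar_{E,p}$ has order $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $a+\zeta^ib$, $0\le i<r$, are pairwise coprime away from $r$ and have product $dc^p$. So a prime $\fq\nmid r$ divides at most one of $B$ and $A^2-4B$. If it divides one, it does not divide their sum $A^2-3B$. Parts (i) and (ii) now follow from \eqref{E:inv}. In case (iii) we have $v_\fq(B)=v_\fq(A^2-4B)=1$. Thus $v_\fq(\Delta)=3$ and $v_\fq(j)\ge0$, and (I2) applies.
\end{proof}

A \emph{sequence of solutions} will mean an infinite sequence of non-trivial primitive solutions of \eqref{E:rrp} with strictly increasing exponents $p$. We omit the index from the notation. A property holds \emph{eventually} if it holds for all but finitely many terms.

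\begin{proposition}\label{P:limit}
Every sequence of solutions has a subsequence with the following properties.
\begin{enumerate}[(i)]
\item For each prime $\fl\nmid2rd$ of $K$, the curve $E$ eventually has good reduction at $\fl$.
\item Suppose that $[K:\Q]$ is odd, or that some prime $\fq$ of $K$ eventually satisfies $v_\fq(j)<0$ and $p\nmid v_\fq(j)$. Then there is an elliptic curve $E'/K$, with good reduction outside $2rd$, such that $\rhobar_{E,p}\cong\rhobar_{E',p}$ for every term. For each $\fl\nmid2rd$ we eventually have $a_\fl(E)=a_\fl(E')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that some value of $j$ occurs infinitely often. As $\lambda$ determines $a/b$, we may assume that $a/b$ is constant. The pairs $(a,b)$ then differ by units, so the ideal $c^p\calO_F$ is constant and $c$ is a unit. Multiplying $(a,b)$ by a unit twists $E$ by that unit. There are finitely many units modulo squares, so we may assume that $E$ is constant up to isomorphism. By Lemma~\ref{L:reduction}(i), both statements hold with $E'=E$.

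Otherwise $E$ is eventually modular, by (M1). By (M2), (M3) and Lemma~\ref{L:reduction}(i), we eventually have $\rhobar_{E,p}\cong\rhobar_{f,\fp}$ for a newform $f$ whose level is supported on $2rd$. Conductor exponents of elliptic curves over $K$ are bounded, so there are finitely many such $f$. We pass to a subsequence on which $f$ is fixed.

Let $\fl\nmid2rd$. Once $\fl\nmid p$, the eigenvalue $a_\fl(f)$ is congruent modulo $\fp$ to $a_\fl(E)$ if the reduction at $\fl$ is good, and to $\pm(\Norm(\fl)+1)$ if it is multiplicative. These integers lie in a fixed finite set and $p\to\infty$, so the congruence is eventually an equality. By (M5), the reduction is eventually good, which proves (i).

We have also shown that $a_\fl(f)\in\Z$ for all $\fl\nmid2rd$. By strong multiplicity one, $f$ has rational eigenvalues. Part (ii) follows from (M4) and the irreducibility of $\rhobar_{E,p}$.
\end{proof}

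The Ramanujan bound is used in the same way in \cite{Fr26}, at the primes above $3$.

\begin{corollary}\label{C:coprime}
Let $\fl\nmid2rd$ be a prime of $F$. For all large $p$, no non-trivial primitive solution of \eqref{E:rrp} has $\fl\mid c$.
\end{corollary}

\begin{proof}
If $\fl\mid c$, then a prime of $L$ above $\fl$ divides some $a+\zeta^ib$. After conjugating over $F$, we may take $i\in\{0,1\}$. So $E$ has multiplicative reduction at a prime of $K$ above $\fl$. By Proposition~\ref{P:limit}(i), this cannot happen for infinitely many $p$.
\end{proof}

\subsection{Determining the curve $E'$}

Assume from now on that $r$ is adapted to $(F,d)$. This has two consequences.

First, \emph{every prime of $L$ dividing $2rd$ is fixed by complex conjugation}. This is clear for the primes above $r$. The decomposition group in $\Gal(L/F)$ of a prime $\fq\mid2d$ is generated by $\Norm(\fq)$. It has even order, so it contains $-1$.

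Second, no prime above $\fq\mid2d$ divides $a+\zeta^ib$ with $\zeta^i\ne1$. Otherwise $-a/b$ would have order $r$ modulo $\fq$, and $\Norm(\fq)$ would be $1$ modulo $r$. Hence
\begin{equation}\label{E:val}
v_\fq(a+b)=v_\fq(d)+p\,v_\fq(c)\qquad\text{for all }\fq\mid2d .
\end{equation}

\begin{lemma}\label{L:four}
Let $Y^2=X(X^2+\alpha X+\beta)$ be an elliptic curve over a finite field of odd characteristic. Its number of points is divisible by $4$ if and only if $\beta$ or $\alpha^2-4\beta$ is a square.
\end{lemma}

\begin{proof}
If $\alpha^2-4\beta$ is a square, the curve has full $2$-torsion. If $\beta$ is a square, the same is true of the $2$-isogenous curve
\begin{equation}\label{E:isog}
Y^2=X(X^2-2\alpha X+\alpha^2-4\beta),
\end{equation}
whose quadratic factor has discriminant $16\beta$. If neither is a square, then $(0,0)$ is the only rational point of order $2$. Its halves satisfy $X^2=\beta$, so they are not rational.
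\end{proof}

The next proposition is the central step of the paper.

\begin{proposition}\label{P:root}
Consider a sequence of solutions and a curve $E'$ as in Proposition~\ref{P:limit}(ii). Assume one of the following:
\begin{enumerate}[(a)]
\item there is a prime $\fr\mid r$ of $K$ such that $\fr\nmid c$ for every term;
\item there is a prime $\fl\nmid2rd$ of $F$ satisfying \eqref{E:aux}.
\end{enumerate}
Then, after possibly replacing $E'$ by a $2$-isogenous curve,
\begin{equation}\label{E:jprime}
j(E')=256\,\frac{(\lambda'^2-\lambda'+1)^3}{\lambda'^2(\lambda'-1)^2}
\end{equation}
for some $\lambda'=\pm\zeta^i\ne1$. In particular, $j(E')$ is integral away from $r$.
\end{proposition}

\begin{proof}
\emph{Step 1: up to isogeny, $E'$ has full $2$-torsion over $L$.}
At every prime of $K$ not dividing $2rd$, the reduction of $E'$ has as many points as the reduction of some Frey curve $E$. This number is even, and it is divisible by $4$ if the prime splits in $L$.

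By Chebotarev's theorem, the image of $\rhobar_{E',2}$ has no element of order $3$. So $E'$ has a $K$-rational point of order $2$, and hence a model
\[
E'\;:\;Y^2=X(X^2+A'X+B'),\qquad D'=A'^2-4B'.
\]
Suppose that neither $B'$ nor $D'$ is a square in $L$. Then some automorphism of $L(\sqrt{B'},\sqrt{D'})$ over $L$ negates both square roots. So there are infinitely many primes of $K$, split in $L$, modulo which both $B'$ and $D'$ are non-squares. This contradicts Lemma~\ref{L:four}. Applying the isogeny \eqref{E:isog} if necessary, we may assume that $D'$ is a square in $L$. The isogeny does not change $\rhobar_{E',p}$ for odd $p$.

\emph{Step 2: $D'$ is not a square in $K$.}
Suppose that it is.

In case (a), we have $\fr\nmid dc$, so $\fr\nmid a+b$. By Lemma~\ref{L:reduction}(iii), inertia at $\fr$ acts on $E[p]$ through a group of order $4$. But $\Delta(E')=16B'^2D'$ has even valuation at $\fr$. By (I1) and (I2), the corresponding order for $E'$ divides $2p$ or $6$. This is a contradiction.

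In case (b), choose a term of the sequence with $\fl\nmid c$ for which $E$ and $E'$ have the same number of points modulo every prime of $K$ above $\fl$. These numbers are divisible by $4$, because $E'$ has full $2$-torsion over $K$. Since $\Norm(\fl)$ has even order modulo $r$, these primes are inert in $L=K(\zeta-\zeta^{-1})$. So $A^2-4B$ is a non-square modulo each of them. By Lemma~\ref{L:four}, $B$ is a square modulo each of them. Therefore
\[
\Norm_{K/F}(B)=r\,\frac{a^r+b^r}{a+b}
\]
is a square modulo $\fl$. As $\Norm(\fl)-1$ divides $r-1$, we have $a^r+b^r\equiv a+b\not\equiv0\pmod\fl$. So $r$ is a square modulo $\fl$, contrary to \eqref{E:aux}.

\emph{Step 3: the Legendre parameter is a root of unity.}
By Steps 1 and 2, we can write $X^2+A'X+B'=(X+\gamma')(X+\bar\gamma')$ with $\gamma'\in L\setminus K$. Put $\lambda'=\gamma'/\bar\gamma'$. Then \eqref{E:jprime} holds, and $|\lambda'|=1$ in every complex embedding of $L$.

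Let $\mathfrak{Q}$ be a prime of $L$. If $\mathfrak{Q}\mid2rd$, it is fixed by complex conjugation, so $v_\mathfrak{Q}(\lambda')=0$. If $\mathfrak{Q}\nmid2rd$ and $v_\mathfrak{Q}(\lambda')\ne0$, then \eqref{E:jprime} gives $v_\mathfrak{Q}(j(E'))=-2|v_\mathfrak{Q}(\lambda')|<0$. This is impossible, since $E'$ has good reduction there. So $\lambda'$ is a unit, and by Kronecker's theorem it is a root of unity.

Finally, $\lambda'-1$ divides $2$ or $r$, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{T:criterion}}

We first show that no sequence of solutions satisfies (a) or (b) of Proposition~\ref{P:root}. Since $d\nmid16$, there is a prime $\fq$ of $K$ with $v_\fq(d)>4v_\fq(2)$, and $\fq\nmid r$. By \eqref{E:val} and Lemma~\ref{L:reduction}(ii),
\[
v_\fq(j)=8v_\fq(2)-2v_\fq(d)-2p\,v_\fq(c).
\]
This is negative, and it is prime to $p$ for large $p$. So Proposition~\ref{P:limit}(ii) provides a curve $E'$. By (I1), the image of inertia at $\fq$ under $\rhobar_{E,p}\cong\rhobar_{E',p}$ has order divisible by $p$. If (a) or (b) held, then $j(E')$ would be integral at $\fq$, and by (I2) this order would divide $24$. This is absurd.

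Suppose that $r\nmid c$ for solutions with arbitrarily large $p$. As $r$ is unramified in $F$, some prime above $r$ fails to divide $c$ for infinitely many $p$. This gives a sequence satisfying (a), so part (i) is proved.

Under the hypothesis of part (iii), condition (b) holds. So \eqref{E:rrp} has no non-trivial primitive solutions for large $p$, and Proposition~\ref{P:all}(i) completes the proof of (iii).

Part (ii) uses two Frey curves, one for $r$ and one for $s$. Let $(a,b,c)$ be a non-trivial primitive solution of $x^{rs}+y^{rs}=dz^p$ with $p$ a large prime. Part (i), applied to $(a^s,b^s,c)$, shows that $r\mid c$. On the other hand, $(a^r,b^r,c)$ solves $x^s+y^s=dz^p$, and the primes above $r$ do not divide $2sd$. Corollary~\ref{C:coprime} with $s$ in place of $r$ shows that they do not divide $c$. So there is no such solution, and we conclude by Proposition~\ref{P:all}(i). \qed

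\subsection{Proofs of Theorems~\ref{T:F} and~\ref{T:prime}}\label{S:density}

\begin{lemma}\label{L:primes}
For any $F$ and $d$, there is a set $R$ of primes of positive density such that every $r\in R$ is adapted to $(F,d)$ and admits a prime $\fl\nmid 2rd$ satisfying \eqref{E:aux}.
\end{lemma}

\begin{proof}
Let $N=|\Norm_{F/\Q}(d)|$ and let $\widetilde F$ be the Galois closure of $F$, which is totally real. Apply Chebotarev's theorem to complex conjugation in $\widetilde F(\zeta_{4N})$. This gives a prime $\ell\equiv-1\pmod{4N}$ that splits completely in $F$. Let $\fl$ be a prime of $F$ above $\ell$.

Choose $h\ge2$ with $2^h>[F:\Q]$. Let $R$ be the set of primes $r$, unramified in $F$, such that
\begin{itemize}
\item $r\equiv1\pmod{2^h(\ell-1)}$;
\item $r$ is a quadratic non-residue modulo every odd prime $q$ dividing $N\ell$;
\item $2$ is not a fourth power modulo $r$.
\end{itemize}
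No odd prime dividing $N\ell$ divides $\ell-1$, so the first two conditions are compatible. They define a union of reduced residue classes in which $r\equiv1\pmod{2^{h+1}}$. As $\sqrt[4]{2}$ lies in no abelian field, Chebotarev's theorem shows that half of the primes in each class satisfy the third condition. So $R$ has positive density.

Let $r\in R$. By quadratic reciprocity, each odd $q\mid N\ell$ is a non-residue modulo $r$, so its order is divisible by $2^{h+1}$. The order of $2$ is divisible by $2^h$. Residue degrees in $F$ are smaller than $2^h$, so the norm of every prime of $F$ dividing $2d\ell$ has even order modulo $r$. The other requirements hold by construction.
\end{proof}

Theorem~\ref{T:prime} follows from Lemma~\ref{L:primes} and Theorem~\ref{T:criterion}(iii).

For Theorem~\ref{T:F}, let $\mathcal{E}$ be the set of $m$ for which \eqref{E:main} has a non-trivial primitive solution with some $n\ge2$. Let $r,s$ be distinct primes in $R$. By Theorem~\ref{T:criterion}(ii) and Proposition~\ref{P:all}(ii),
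\begin{equation}\label{E:multiples}
\mathcal{E}\text{ contains only finitely many multiples of }rs .
\end{equation}
Let $R_1,R_2$ be disjoint finite subsets of $R$. By \eqref{E:multiples}, all but finitely many elements of $\mathcal{E}$ have no prime factor in $R_1$ or no prime factor in $R_2$. The upper density of $\mathcal{E}$ is therefore at most
\[
\prod_{r\in R_1}\Bigl(1-\frac1r\Bigr)+\prod_{s\in R_2}\Bigl(1-\frac1s\Bigr).
\]
Since $\sum_{r\in R}1/r$ diverges, this can be made arbitrarily small. So $\mathcal{E}$ has density $0$. \qed

\section{The coefficients $d=4,8,16$ and the proof of Theorem~\ref{T:Z}}

By Theorem~\ref{T:F}, it remains to treat $F=\Q$ and $d\in\{4,8,16\}$. Let $R$ now be the set of primes $r\ge11$ with $r\equiv3\pmod8$. Since $2$ is a non-residue modulo such an $r$, it is adapted to $(\Q,d)$. Moreover $[K:\Q]=(r-1)/2$ is odd.

\begin{proposition}\label{P:two}
Let $d\in\{4,8,16\}$ and $r\in R$. For all large $p$, every non-trivial primitive solution of \eqref{E:rrp} in $\Z$ satisfies $r\mid c$.
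\end{proposition}

\begin{proof}
Otherwise there is a sequence of solutions with $r\nmid c$. Propositions~\ref{P:limit} and~\ref{P:root} give a curve $E'$ with parameter $\lambda'=\pm\zeta^i\ne1$. Inertia at the prime above $r$ acts through a group of order $4$, so $j(E')$ is integral there by (I1). This excludes $\lambda'=\zeta^i$. Hence $\lambda'=-1$, or $\lambda'=-\eta$ for a primitive $r$-th root of unity $\eta$. Accordingly,
\[
j(E')=1728\qquad\text{or}\qquad j(E')=256\,\frac{(\theta+1)^3}{\theta+2},\quad\theta=\eta+\eta^{-1}.
\]

Embed $L$ in $U=\Q_2^{\mathrm{un}}$. Fix a term of the sequence with $p$ large, so that $U(E[p])=U(E'[p])$. The second value of $j(E')$ has valuation $8$. By Lemma~\ref{L:orders}, we have $e(E')\in\{4,8\}$ in the first case and $3\mid e(E')$ in the second.

Put $\nu=v_2(a+b)$. Then $\nu\ge2$ by \eqref{E:val}, and $v(j(E))=8-2\nu$. If $\nu\ge4$, then $e(E)\mid2p$ by Lemma~\ref{L:orders}(i), which fits neither case. So $\nu\in\{2,3\}$. Then $3\mid e(E)$, and we are in the second case.

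As $a$ and $b$ are odd, $\bar\gamma\equiv(1+\zeta)(1+\zeta^{-1})\equiv\zeta-\zeta^{-1}\pmod2$. Therefore
\[
\lambda=1+\frac{(\zeta-\zeta^{-1})(a+b)}{\bar\gamma}=1+2^\nu u,\qquad u\equiv1\pmod2 .
\]
In particular $u^2\equiv1\pmod4$. If $\nu=2$, put $E_1=E$. Then
\[
\frac{j(E_1)}{16}=\frac{(\lambda^2-\lambda+1)^3}{\lambda^2u^2}\equiv1\pmod4 .
\]
If $\nu=3$, let $E_1$ be the curve \eqref{E:isog} that is $2$-isogenous to $E$. Then
\[
\frac{j(E_1)}{16}=\frac{\bigl((\lambda-1)^2+16\lambda\bigr)^3}{\lambda(\lambda-1)^4}=\frac{(4u^2+\lambda)^3}{\lambda u^4}\equiv1\pmod4 .
\]
In both cases $j(E_1)\equiv16\pmod{64}$ and $U(E_1[p])=U(E'[p])$. This contradicts Lemma~\ref{L:fields}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Z}]
Let $d\in\{4,8,16\}$ and let $r,s\in R$ be distinct. For large $p$, a non-trivial primitive solution of $x^{rs}+y^{rs}=dz^p$ would satisfy $r\mid c$ by Proposition~\ref{P:two}. It would also satisfy $r\nmid c$, by Corollary~\ref{C:coprime} applied with $s$ in place of $r$. So there is none, and Proposition~\ref{P:all}(ii) gives \eqref{E:multiples}. The set $R$ has positive density, and the argument at the end of Section~\ref{S:density} shows that $\mathcal{E}$ has density $0$.
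\end{proof}

\begin{remark}\label{R:limit}
Two obstacles prevent us from treating all large $m$. If a prime dividing $2d$ has norm of odd order modulo $r$, the primes above it split in $L/K$, and Step~3 in the proof of Proposition~\ref{P:root} no longer shows that $\lambda'$ is a unit. Also, the small exponents $n$ are removed only by passing to large multiples of $m$, so for prime $m$ our results are asymptotic in $n$.
\end{remark}

\end{document}
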